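\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lmin}{\underline{\Lambda}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{Contagious McKean--Vlasov problems with superdiffusive noise: non-uniqueness of physical solutions and failure of propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

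\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the McKean--Vlasov problem with positive feedback through hitting times, driven by a fractional Brownian motion with Hurst index $H>1/2$ or by a spectrally negative stable process of index in $(1,2)$. We show that physical solutions are not unique. For every such noise and every feedback strength, we construct a continuous initial density from which there start uncountably many global physical solutions, none of which ever jumps. In the fractional Brownian case the density is continuously differentiable. It exceeds the weak feedback threshold, below which uniqueness is known, by an arbitrarily small amount. For the same density, the loss of the finite particle system has no deterministic limit along any subsequence, although there is no common noise. Both results rest on the fact that, for these noises, the time a fast front needs to cross a deficit of mass is a strictly concave function of that deficit.
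\end{abstract}

\section{Introduction}

This paper is about uniqueness for the McKean--Vlasov problem
\begin{equation}\label{eq:MV}
\left\{
\begin{aligned}
X_t&=X_{0-}+Z_t-\Lambda_t,\\
\tau&=\inf\{t\ge 0\,:\,X_t\le 0\},\\
\Lambda_t&=\alpha\,\prob[\tau\le t].
\end{aligned}
\right.
\end{equation}
Here $\alpha>0$ is the strength of the feedback, $X_{0-}>0$ has a density $V_0$, and $Z$ is a noise independent of $X_{0-}$. The unknown is the \emph{loss} $\Lambda$. The problem is the formal limit as $N\to\infty$ of the particle system
\begin{equation}\label{eq:PS}
X^i_t=X^i_{0-}+Z^i_t-\Lambda^N_t,\qquad
\Lambda^N_t=\frac{\alpha}{N}\,\#\{i\le N\,:\,\tau^i\le t\},
\end{equation}
where the pairs $(X^i_{0-},Z^i)$ are independent copies of $(X_{0-},Z)$ and $\tau^i$ is the first time at which $X^i\le0$.

Systems of this kind describe excitatory neurons \cite{DIRT} and default contagion \cite{HLS,NS}. In the latter case $X^i$ is a distance-to-default, and each default costs every other institution $\alpha/N$. When $Z$ is a Brownian motion, \eqref{eq:MV} is the supercooled Stefan problem and $\Lambda$ is its freezing front \cite{DNS}. We use the word \emph{front} for general $Z$ as well.

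The loss can jump, and \eqref{eq:MV} does not determine the size of a jump. The accepted remedy is the \emph{physical jump condition}
\begin{equation}\label{eq:PJC}
\Delta\Lambda_t=\inf\{x>0\,:\,\alpha\,\nu_{t-}([0,x])<x\},\qquad
\nu_{t-}:=\prob[X_{t-}\in\cdot\,,\ \tau\ge t],
\end{equation}
which is the continuum form of the cascades in \eqref{eq:PS}. Two questions then arise. Does \eqref{eq:PJC} single out one solution? Does \eqref{eq:PS} converge to a solution that can be named in advance?

For Brownian noise there are many positive results. Physical solutions are unique if $V_0$ is bounded and changes monotonicity finitely often on compacts \cite{DNS}, and for certain densities that oscillate infinitely often near the origin \cite{MS}. Short-time uniqueness implies global uniqueness \cite{Munoz}. Most recently, \cite[Theorem 3.1]{BH} shows for bounded densities that uniqueness holds as soon as the minimal solution is continuous on some interval $(0,\varepsilon)$. As for the second question, \cite{CRS} proves that \eqref{eq:PS} converges to the minimal solution when physical solutions are unique, and conjectures that this \emph{propagation of minimality} holds in general.

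Much less is known for other noises. By \cite[Theorem 2.2]{LS}, there is at most one solution for every continuous $Z$ in the \emph{weak feedback regime} $\alpha\|V_0\|_\infty<1$. Minimal solutions are constructed and approximated in \cite{CRR} for a class of noises that contains fractional Brownian motion with any Hurst index. That paper also records the uniqueness of physical solutions as an open question. To our knowledge, neither question above has been answered outside the weak feedback regime for fractional Brownian motion with $H\ne1/2$, or for stable noise.

We answer both negatively for every $H>1/2$, and for every spectrally negative stable noise of index in $(1,2)$. The following heuristic explains why. Let $Z$ be self-similar of index $H$ and put $p=(1-H)/H$. Suppose that $\alpha V_0$ is close to its critical value $1$, so that the front is fast. A front of speed $v$ pushes a depleted layer ahead of it, of mass $c_*v^{-1/p}$. This mass must equal the deficit $\mathcal D(t,y)=y-\alpha\prob[X_{0-}+Z_t\le y]$ at the position $y$ of the front. For $H=1/2$, this is the balance used by Dembo and Tsai \cite{DT}. In general it gives
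\begin{equation}\label{eq:heuristic}
\frac{\mathrm dt}{\mathrm dy}=\Big(\frac{\mathcal D(t,y)}{c_*}\Big)^{p}.
\end{equation}
If $H>1/2$, then $p<1$, and an oscillating deficit is crossed faster than a flat one with the same mean. The noise flattens oscillations as time passes. So a front that arrives late meets a flatter deficit and falls further behind. We arrange for this to happen at every small scale. The proofs do not assume \eqref{eq:heuristic}, which only serves to guess a pair of barriers.

Our results, and the layout of the paper, are as follows.
\begin{itemize}
\item First, in Section \ref{sec:nonunique}, we prove Theorem \ref{thm:main}. It gives an explicit density for which \eqref{eq:MV} has a continuum of global physical solutions, including the minimal one, all of them continuous. Hence no rule about jumps can restore uniqueness, and the Brownian criterion of \cite{BH} fails for every $H>1/2$. The theorem also shows that the constant $1$ in the condition of \cite{LS} cannot be increased for these Hurst indices.
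\item Second, in Section \ref{sec:particles}, we prove Theorem \ref{thm:particles}. For the same density, the loss of \eqref{eq:PS} remains random as $N\to\infty$. Propagation of chaos and propagation of minimality therefore both fail.
\end{itemize}
The construction needs $p<1$ and a light upper tail for $Z$. It does not decide uniqueness for Brownian motion, for $H<1/2$, or for stable processes with upward jumps.

\section{Non-uniqueness of physical solutions}\label{sec:nonunique}

Let $\M$ be the set of non-decreasing right-continuous functions $\ell:[0,\infty)\to[0,\infty)$, with the convention $\ell_{0-}=0$. Let $F(x):=\alpha\prob[X_{0-}\le x]$. For $\ell\in\M$, we put
\[
M_t[\ell]:=\sup_{s\le t}\,(\ell_s-Z_s)\ge0,\qquad \Gamma[\ell]_t:=\E\big[F(M_t[\ell])\big].
\]
Since $X_{0-}$ has a density and is independent of $Z$, the number $\Gamma[\ell]_t/\alpha$ is the probability that $X_{0-}+Z-\ell$ enters $(-\infty,0]$ by time $t$; compare \cite[Lemma 2.1]{LS}. Thus $\Gamma$ maps $\M$ into $\M$ and preserves order, and $\Gamma[\ell]_t$ depends only on $\ell|_{[0,t]}$.

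\begin{definition}[Physical and minimal solutions]
A \emph{solution} to \eqref{eq:MV} is a fixed point $\Lambda\in\M$ of $\Gamma$. It is \emph{physical} if \eqref{eq:PJC} holds for every $t\ge0$. The \emph{minimal solution} $\Lmin$ is the smallest solution.
\end{definition}

The set $\M$ is closed under pointwise infima. By the Knaster--Tarski argument, used in the same way in \cite{LS2}, the minimal solution exists and is the infimum of all $\ell\in\M$ with $\Gamma[\ell]\le\ell$. We work with the following class of noises.

\begin{assumption}\label{ass:noise}
The process $Z$ is c\`adl\`ag with $Z_0=0$, and there are $H\in(1/2,1)$ and $m>1$ such that the following hold.
\begin{enumerate}[(i)]
\item (Self-similarity) For every $c>0$, $(Z_{ct})_{t\ge0}$ and $(c^HZ_t)_{t\ge0}$ have the same law.
\item (Reversible increments) For every $t>0$, $(Z_t-Z_{t-u})_{u\in[0,t]}$ and $(Z_u)_{u\in[0,t]}$ have the same finite-dimensional distributions.
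\item (Moments) $\E|Z_1|^m<\infty$, $\E[Z_1]=0$, and $\sup_{u\le1}Z_u$ has moments of all orders.
\item (Smoothing) The function $\varphi(w):=\E[e^{\mathrm iwZ_1}]$ is $O(|w|^{-n})$ as $|w|\to\infty$, for every $n$.
\end{enumerate}
\end{assumption}

Fractional Brownian motion with $H>1/2$ satisfies Assumption \ref{ass:noise} for every $m$. So does a centred spectrally negative stable process of index $\gamma\in(1,2)$, with $H=1/\gamma$ and any $m\in(1,\gamma)$. In that case $|\varphi(w)|=e^{-c|w|^\gamma}$, and the last part of (iii) follows from Doob's inequality because $\E[e^{Z_1}]<\infty$. In general, (i) and (ii) imply that $Z$ is almost surely continuous at each fixed time, and (iv) implies that $Z_1$ has a density.

\begin{theorem}[A continuum of physical solutions]\label{thm:main}
Let $Z$ satisfy Assumption \ref{ass:noise} and let $\alpha,\eta_0>0$. There are a compactly supported probability density $V_0\in C([0,\infty))\cap C^\infty((0,\infty))$ with $\alpha\|V_0\|_\infty\le1+\eta_0$, and numbers $T>0$ and $0<y_1<y_0$, with the following properties.
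\begin{enumerate}[(i)]
\item The minimal solution is continuous and physical, and $\Lmin_T\le y_1$.
\item For every $y\in[y_1,y_0)$ there is a physical solution $\Lambda$, continuous on $[0,\infty)$, with $\Lambda_0=0$ and $\Lambda_T=y$.
\end{enumerate}
If $Z$ is a fractional Brownian motion and $n<H/(1-H)$ is an integer, then $V_0$ can be taken in $C^n([0,\infty))$. In particular, $n=1$ is allowed for every $H>1/2$.
\end{theorem}

We construct a subsolution that runs ahead of a supersolution, show that solutions which stay behind the subsolution cannot jump, and then fill the gap by a shooting argument.

\subsection{Construction of the initial density}\label{sec:construction}

Set
\[
p:=\frac{1-H}{H}\in(0,1),\qquad c_*:=\E\Big[\sup_{u\ge0}\,(Z_u-u)\Big].
\]
By Lemma \ref{lem:line}, $0<c_*<\infty$. Fix $b>0$ such that $a:=1+b/(1-H)\le m$, and put $q:=H/(1+b)$. We will use the relations
\begin{equation}\label{eq:exponents}
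1/q=1+ap,\qquad H/q=1+b,\qquad a>1+b.
\end{equation}
The front will reach a small level $y$ at a time of order $y^{1/q}$. By then the noise has spread over a distance of order $y^{1+b}$, while the depleted layer has the smaller width $y^a$.

\step{The amplitude.} For $r\in[0,1)$, let
\[
G(r):=\frac1{2\pi}\int_0^{2\pi}(1+r\cos\omega)^p\dd\omega .
\]
Since $p<1$, pairing $\omega$ with $\pi-\omega$ in the integral for $G'$ shows that $G$ is strictly decreasing. Choose $\rho>1$ with $\rho^{1/H}<G(1/4)/G(1/2)$, and let $\Phi(w):=\max_{w'\ge w}|\varphi(w')|$.

There is a $w>0$ with $\Phi(w)>0$ and $\Phi(\rho w)\le\Phi(w)/2$. Otherwise we would have $\Phi(\rho^jw)\ge2^{-j}\Phi(w)>0$ for some $w>0$ and all $j$, contrary to Assumption \ref{ass:noise}(iv). Take $w_1\ge w$ with $|\varphi(w_1)|=\Phi(w)$, and set $w_2:=\rho w_1$ and $A:=1/(2|\varphi(w_1)|)$. With $r_i:=A|\varphi(w_i)|$, we obtain
\[
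r_1=\tfrac12,\qquad r_2\le\tfrac14,\qquad A|\varphi|\le\tfrac12\ \text{ on }[w_1,\infty).
\]

\step{The barriers.} For $k\ge0$, $\omega\in\R$ and $i=1,2$, define
\[
g(k,\omega):=1+A\operatorname{Re}\big(\varphi(bk^H)e^{\mathrm i\omega}\big),\qquad
k_i:=(w_i/b)^{1/H},\qquad g_i:=g(k_i,\cdot),\qquad
\lambda_i:=\frac{k_i}{q\,G(r_i)}.
\]
Then $1/2\le g_i\le3/2$, and $g_i^p$ has mean $G(r_i)$ over a period. As $k_2/k_1=\rho^{1/H}<G(r_2)/G(r_1)$, we have
\begin{equation}\label{eq:order}
k_1<k_2\qquad\text{but}\qquad\lambda_1>\lambda_2 .
\end{equation}
Let
\[
\sigma_i(y):=\lambda_i\int_0^yx^{ap}\,g_i(x^{-b})^p\dd x,\qquad \ell^i:=\sigma_i^{-1}.
\]
We have $\sigma_i'(y)\asymp y^{ap}$ and $\sigma_i(y)\asymp y^{1/q}$ on $(0,\infty)$. The function $g_i^p-G(r_i)$ has a bounded primitive, so an integration by parts gives
\begin{equation}\label{eq:average}
\sigma_i(y)=k_i\,y^{1/q}\big(1+O(y^b)\big)\qquad\text{as }y\downarrow0 .
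\end{equation}
In particular, $\ell^1$ is ahead of $\ell^2$ for small times.

By \eqref{eq:order}, we can fix $B$ with $c_*\lambda_2^{1/p}<B<c_*\lambda_1^{1/p}$. Put $c_0:=\frac16\min_i|c_*\lambda_i^{1/p}-B|$. Then fix $\delta\in(0,1/2]$ so small that
\begin{align}
B\,|g(k,\omega)-g_i(\omega)|&\le c_0 &&\text{if }|k/k_i-1|\le2\delta,\ \omega\in\R,\ i=1,2,\label{eq:delta1}\\
A\,|\varphi(bk^H)|&\le\tfrac23 &&\text{if }k\ge k_1(1+\delta)^{-2-1/q}.\label{eq:delta2}
\end{align}

\step{The density.} Choose a compactly supported $f:[0,\infty)\to[0,1]$, smooth on $(0,\infty)$, with integral $\alpha$ and with $f(x)=1-aBx^{a-1}\ge1/2$ on some interval $[0,x_1]$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[1+\delta,\infty)$. For a small parameter $y_0\in(0,x_1/2]$ and $x>0$, set
\begin{equation}\label{eq:density}
D_1(x):=\int_0^x(1-f),\qquad D_2(x):=AB\,\chi(x/y_0)\,x^a\cos(x^{-b}),\qquad
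V_0:=\frac{f-D_2'}{\alpha}.
\end{equation}
Extend $D_1$ and $D_2$ by zero to $x\le0$, and let $D:=D_1+D_2$. Near the origin, $D(x)=Bx^a(1+A\cos(x^{-b}))$.

From now on, $y_0$ is the only free parameter. \emph{The constants $c$ and $C$ below, and all $o(1)$ terms, are uniform in $y_0$.} The function $D_1$ is non-decreasing, and
\begin{equation}\label{eq:Dbounds}
\begin{gathered}
|D_2|\le AD_1,\qquad D_1(x)\le Cx_+^a,\qquad |D'(x)|\le C\,(x_+^{a-1-b}\wedge1),\\
\eta:=\|D_2'\|_\infty\le Cy_0^{a-1-b}.
\end{gathered}
\end{equation}
For small $y_0$, therefore, $V_0$ is a continuous probability density with $\alpha\|V_0\|_\infty\le1+\eta$ and $\eta\le1/4$. Moreover, $F(x)\ge x-D(x)$ for all $x\in\R$, with equality for $x\ge0$.

\step{The mass balance.} For $0\le h\le t$ and a c\`adl\`ag function $\ell$ on $[t-h,t]$, define
\begin{align*}
S^h_t[\ell]&:=\sup_{0\le u\le h}\big\{(Z_t-Z_{t-u})-(\ell_t-\ell_{t-u})\big\}\ge0,\\
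R^h_t[\ell]&:=\E\Big[S^h_t[\ell]-D\big(\ell_t-Z_t+S^h_t[\ell]\big)\Big].
\end{align*}
We have $\sup_{t-h\le s\le t}(\ell_s-Z_s)=\ell_t-Z_t+S^h_t[\ell]$ and $\E[Z_t]=0$. Hence
\begin{align}
\Gamma[\ell]_t&=\ell_t+R^t_t[\ell] &&\text{for }\ell\in\M,\label{eq:balance}\\
\Gamma[\ell']_t&\ge\ell_t+R^h_t[\ell] &&\text{for }\ell'\in\M\text{ with }\ell'\ge\ell\text{ on }[t-h,t].\label{eq:window}
\end{align}
Finally, if $\zeta$ is continuous, then Assumption \ref{ass:noise}(ii) gives
\begin{equation}\label{eq:reverse}
\sup_{u\le h}\{Z_t-Z_{t-u}-\zeta(u)\}\overset{d}{=}\sup_{u\le h}\{Z_u-\zeta(u)\},
\end{equation}
since both suprema can be taken over a countable dense set that contains $0$ and $h$.

\subsection{Smoothing of the deficit}

We first compute the deficit on the time scale of the barriers.

\begin{lemma}[Deficit seen by the front]\label{lem:deficit}
Let $K>0$ and $t=ky^{1/q}$. As $y\downarrow0$, uniformly in $k\in[0,K]$,
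\begin{align*}
\E[D_1(y-Z_t)]&=By^a\big(1+o(1)\big),\\
\E[D_2(y-Z_t)]&=By^a\Big(\chi(y/y_0)\big(g(k,y^{-b})-1\big)+o(1)\Big).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:exponents}, $y-Z_t$ has the law of $x:=y(1-k^Hy^bZ_1)$. Fix the value of $Z_1$ and let $y\downarrow0$. Uniformly in $k$ and $y_0$, we have
\[
x/y\to1,\qquad x^{-b}=y^{-b}+bk^HZ_1+O(y^b),\qquad \chi(x/y_0)-\chi(y/y_0)\to0 .
\]
The last limit holds because $z\chi'(z)$ is bounded. Consequently $y^{-a}D_1(x)\to B$ and
\[
y^{-a}D_2(x)-AB\,\chi(y/y_0)\cos(y^{-b}+bk^HZ_1)\to0,
\]
with the same uniformity. All these terms are bounded by $C(1+|Z_1|)^a$, which is integrable. It remains to use dominated convergence and the identity $A\,\E[\cos(\omega+bk^HZ_1)]=g(k,\omega)-1$.
\end{proof}

To obtain global solutions, we also need a bound that holds at all later times. Put $k_*:=k_1(1+\delta)^{-2}$.

\begin{lemma}[Positivity of the deficit]\label{lem:positive}
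If $y_0$ is small enough, then
\[
\big|\E[D_2(y-Z_t)]\big|\le\tfrac34\,\E[D_1(y-Z_t)]\qquad\text{for all }y>0\text{ and }t\ge k_*(y\wedge y_0)^{1/q}.
\]
\end{lemma}

\begin{proof}
Write $\bar y:=y\wedge y_0$. We distinguish two cases according to a large constant $K$.

\step{Case 1: $t\ge K\bar y^{1/q}$.} Let $r:=(y+t^H)\wedge y_0$. As $Z_1$ is negative with positive probability and $D_1$ is non-decreasing, $\E[D_1(y-Z_t)]\ge cr^a$.

Let $P$ be the primitive of $D_2$ with $P(0)=0$. Writing $x^a\cos(x^{-b})=-b^{-1}x^{a+1+b}\frac{\mathrm d}{\mathrm dx}\sin(x^{-b})$ and integrating by parts, we get $|P(x)|\le C(x_+\wedge y_0)^{a+1+b}$. Hence, for all $z\in\R$,
\[
|D_2(y-t^Hz)|\le Cr^a(1+|z|)^a,\qquad |P(y-t^Hz)|\le Cr^{a+1+b}(1+|z|)^{a+1+b}.
\]
Let $\pi$ be the density of $Z_1$. Given $\varepsilon>0$, choose $\pi_\varepsilon\in C^1_c(\R)$ with $\int|\pi-\pi_\varepsilon|(1+|z|)^a\dd z\le\varepsilon$. Another integration by parts yields
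\[
\big|\E[D_2(y-Z_t)]\big|\le C\varepsilon r^a+t^{-H}\Big|\int P(y-t^Hz)\,\pi_\varepsilon'(z)\dd z\Big|
\le r^a\big(C\varepsilon+C_\varepsilon\, r^{1+b}t^{-H}\big).
\]
Since $r\le\bar y+(t^H\wedge y_0)$, we have $r^{1+b}t^{-H}\le C(K^{-H}+y_0^b)$. The claim follows by choosing $\varepsilon$ small, then $K$ large and $y_0$ small. This fixes $K$.

\step{Case 2: $t\le K\bar y^{1/q}$.} Suppose first that $y\ge Qy_0$, where $Q\ge2$ and $Qy_0\le x_1$. Then $\E[D_1(y-Z_t)]\ge\prob[Z_1<0]\,B(Qy_0)^a$, while $\|D_2\|_\infty\le Cy_0^a$. So the claim holds once $Q$ is fixed large enough.

If $y\le Qy_0$, then $k:=ty^{-1/q}\le K$ and Lemma \ref{lem:deficit} applies as $y_0\downarrow0$. Either $\chi(y/y_0)=0$, or $y\le(1+\delta)y_0$. In the second case $k\ge k_*(1+\delta)^{-1/q}$, so $|g(k,\cdot)-1|\le2/3$ by \eqref{eq:delta2}. In both cases, the ratio of the two expectations is at most $2/3+o(1)$ in absolute value.
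\end{proof}

\subsection{Barriers in the wrong order}

Only the recent past of a fast front affects its depleted layer. We therefore allow a truncation of the past. We also allow a small shift in time, which will be needed in Section \ref{sec:particles}.

\begin{proposition}[Strict barriers]\label{prop:barriers}
Let $y_0$ be small enough, $0<y\le y_0$ and $i\in\{1,2\}$. Suppose that
\[
|t/\sigma_i(y)-1|\le\delta,\qquad \delta t/2\le h\le t\wedge\sigma_i(y),\qquad
\ell_{t-u}=\ell^i_{\sigma_i(y)-u}\ \text{ for }0\le u\le h .
\]
Then $R^h_t[\ell]\ge c_0y^a$ if $i=1$, and $R^h_t[\ell]\le-c_0y^a$ if $i=2$.
\end{proposition}

\begin{proof}
Write $S:=S^h_t[\ell]$. All limits are taken as $y\downarrow0$, uniformly in the admissible $t$ and $h$.

\step{Step 1: The depleted layer.} Let $\zeta(u):=y-\ell^i_{\sigma_i(y)-u}$, and define
\[
v:=1/\sigma_i'(y)\asymp y^{-ap},\qquad \kappa:=v^{-1/(1-H)}\asymp y^{a/H}.
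\]
Then $\kappa^H=v\kappa=v^{-1/p}=\lambda_i^{1/p}y^ag_i(y^{-b})$. By \eqref{eq:reverse} and self-similarity,
\[
S\overset{d}{=}v^{-1/p}\sup_{u\le h/\kappa}\{Z_u-\zeta_y(u)\},\qquad \zeta_y(u):=\frac{\zeta(\kappa u)}{v\kappa}.
\]
We make three observations.
\begin{enumerate}[(a)]
\item $h/\kappa\to\infty$, because $h\ge cy^{(1+b)/H}$ and $a>1+b$.
\item $\zeta_y(u)\ge cu$ for $u\le h/\kappa$, because $\sigma_i'\le Cy^{ap}$ on $(0,y]$.
\item $\zeta_y(u)\to u$ locally uniformly. Indeed, for bounded $u$ the barrier covers a distance $O(y^a)$ in time $\kappa u$. Over this distance $x^{-b}$ changes by $O(y^{a-1-b})=o(1)$. As $g_i$ is Lipschitz and at least $1/2$, it follows that $\sigma_i'(x)/\sigma_i'(y)\to1$ there.
\end{enumerate}
By Lemma \ref{lem:line}, $Z_u-cu\to-\infty$ almost surely, and $\sup_u(Z_u-cu)$ has all moments. Dominated convergence now gives
\[
\E[S]=c_*\lambda_i^{1/p}y^ag_i(y^{-b})\big(1+o(1)\big),\qquad \E[S^2]\le Cy^{2a}.
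\]

\step{Step 2: The deficit.} By \eqref{eq:Dbounds},
\[
|D(y-Z_t+S)-D(y-Z_t)|\le CS\,\big((y+|Z_t|+S)^{a-1-b}\wedge1\big).
\]
The last factor tends to zero in $L^2$, so the left-hand side has expectation $o(y^a)$ by the Cauchy--Schwarz inequality. Since $\chi(y/y_0)=1$, Lemma \ref{lem:deficit} and Step 1 give, with $k=ty^{-1/q}$,
\[
y^{-a}R^h_t[\ell]=\big(c_*\lambda_i^{1/p}-B\big)g_i(y^{-b})+B\big(g_i(y^{-b})-g(k,y^{-b})\big)+o(1).
\]
The first term is at least $3c_0$ for $i=1$ and at most $-3c_0$ for $i=2$. By \eqref{eq:average}, $|k/k_i-1|\le2\delta$ for small $y$. The second term is then at most $c_0$ in absolute value, by \eqref{eq:delta1}.
\end{proof}

We now set
\[
T:=\sigma_1(y_0),\qquad y_1:=\ell^2_T .
\]
Thus $\ell^1_T=y_0$. By \eqref{eq:average}, we may take $y_0$ so small that $y_1<y_0$ and
\begin{equation}\label{eq:small}
\sigma_1(y)\ge\frac{k_1y^{1/q}}{1+\delta}\ \text{ for }y\le y_0,\qquad 2y_0<\alpha,\qquad c_0y_0^{a-1}\le\tfrac12 .
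\end{equation}
Proposition \ref{prop:barriers}, together with \eqref{eq:balance} and \eqref{eq:window}, shows that $\Gamma[\ell^1]\ge\ell^1$ on $[0,T]$. It also shows that $\Gamma[\ell^2]\le\ell^2$ on $[0,T')$, where $T':=\sigma_2(y_0)>T$. The function equal to $\ell^2$ on $[0,T')$ and to $\alpha$ afterwards is then a supersolution on $[0,\infty)$. Hence
\begin{equation}\label{eq:minimal}
\Lmin_T\le y_1<y_0 .
\end{equation}

\subsection{Absence of jumps}

A solution that gets clearly ahead of $\ell^1$ stays ahead until time $T$. We use this fact in the following form.

\begin{lemma}[A priori bound]\label{lem:apriori}
If $\Lambda$ is a solution with $\Lambda_{T-}<y_0$, then $t\ge k_*(\Lambda_t\wedge y_0)^{1/q}$ for all $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, it suffices to show that $\Lambda_s\wedge y_0\le\ell^1_{(1+\delta)s}$ for all $s>0$. This is clear if $(1+\delta)s\ge T$. Suppose it fails for some smaller $s$, and let
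\[
t:=\sup\{t'\in[s,T]\,:\,\Lambda\ge\ell^1\text{ on }[s,t']\}.
\]
Since $\Lambda$ is non-decreasing and $\ell^1$ is continuous, we have $t\ge(1+\delta)s$ and $\Lambda\ge\ell^1$ on $[s,t]$. This interval contains $[(1-\delta/2)t,t]$. By \eqref{eq:window} and Proposition \ref{prop:barriers}, $\Lambda_t=\Gamma[\Lambda]_t>\ell^1_t$. If $t<T$, this strict inequality persists slightly beyond $t$, contradicting the definition of $t$. So $t=T$, and $\Lambda_{T-}\ge\ell^1_T=y_0$, which is again a contradiction.
\end{proof}

For a non-Markovian noise, continuity does not obviously imply \eqref{eq:PJC}. We prove both properties at once, by showing that the depleted layer is present with a probability bounded away from zero.

\begin{proposition}[Continuity and physicality]\label{prop:nojumps}
If $y_0$ is small enough, then every solution with $\Lambda_{T-}<y_0$ is continuous on $[0,\infty)$, starts from $\Lambda_0=0$, and is physical.
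\end{proposition}

\begin{proof}
Write $M_t:=M_t[\Lambda]$, $S_t:=S^t_t[\Lambda]$ and $d_t:=\E[D_1(M_t)]$. Then $M_t=\Lambda_t-Z_t+S_t$, and $d_t$ is non-decreasing in $t$. For $t>0$, both $d_t$ and $\Lambda_t$ are positive, since $M_t\ge-Z_t$. By \eqref{eq:balance},
\begin{equation}\label{eq:fixedpoint}
\E[S_t]=\E[D(M_t)]\qquad\text{for all }t\ge0 .
\end{equation}
Fix $t>0$.

\step{Step 1: First moment.} By Lemmas \ref{lem:apriori} and \ref{lem:positive}, and because $D_1$ is non-decreasing,
\[
\E[D_2(M_t)]\ge\E[D_2(\Lambda_t-Z_t)]-\eta\,\E[S_t]\ge-\tfrac34d_t-\eta\,\E[S_t].
\]
Inserting this in \eqref{eq:fixedpoint} and using $\eta\le1/4$, we get $\E[S_t]\ge d_t/5$.

\step{Step 2: Second moment.} Put $d:=(1+A)d_t$. By \eqref{eq:Dbounds} and \eqref{eq:fixedpoint}, $\E[S_s]\le d$ for all $s\le t$. Let $\mu:=\E[\sup_{u\le1}Z_u]>0$, and define $h$ by $\mu h^H=2d$. For $h\le s\le t$,
\[
d\ge\E[S_s]\ge\E\Big[\sup_{u\le h}\,(Z_s-Z_{s-u})\Big]-(\Lambda_s-\Lambda_{s-h})=2d-(\Lambda_s-\Lambda_{s-h}).
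\]
So $\Lambda$ gains at least $d$ on each such interval, and $\Lambda_t-\Lambda_{t-u}\ge d(u/h-1)$ for all $u\le t$. By \eqref{eq:reverse} and self-similarity, $S_t$ is stochastically dominated by
\[
d+\frac{2d}{\mu}\,\sup_{u\ge0}\,\big(Z_u-\tfrac{\mu}{2}u\big).
\]
Lemma \ref{lem:line} gives $\E[S_t^2]\le Cd_t^2$. By Step 1 and the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\prob[S_t\ge d_t/10]\ge c_1,
\end{equation}
where $c_1>0$ depends only on $Z$ and $A$. We take $y_0$ so small that $\beta:=(1+\eta)(1-c_1)<1$.

\step{Step 3: No jump at $t$.} Almost surely, $Z$ is continuous at $t$. Then $M_{t-}\ge\Lambda_{t-}-Z_t$ and $M_t=M_{t-}\vee(\Lambda_t-Z_t)$. If $M_t>M_{t-}$, it follows that $S_t=0$. Hence $M_t-M_{t-}\le\Delta\Lambda_t\,\mathbf 1_{\{S_t=0\}}$. As $F$ is $(1+\eta)$-Lipschitz, \eqref{eq:PZ} yields
\[
\Delta\Lambda_t=\E[F(M_t)-F(M_{t-})]\le\beta\,\Delta\Lambda_t .
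\]
Therefore $\Delta\Lambda_t=0$, and $M_{t-}=M_t$ almost surely.

\step{Step 4: The jump condition.} On $\{\tau\ge t\}$ we have $X_{0-}\ge M_{t-}$. For $0<x\le d_t/10$, the independence of $X_{0-}$ and $Z$ together with \eqref{eq:PZ} gives
\[
\alpha\,\nu_{t-}([0,x])\le\alpha\,\prob[M_t\le X_{0-}\le\Lambda_t-Z_t+x]\le(1+\eta)\,\E[(x-S_t)_+]\le\beta x .
\]
So both sides of \eqref{eq:PJC} vanish for $t>0$.

Letting $t\downarrow0$ in Lemma \ref{lem:apriori} gives $\Lambda_0=0$. Also, $\alpha\nu_{0-}([0,x])=x-D(x)<x$ at all small $x$ with $\cos(x^{-b})=1$. Thus \eqref{eq:PJC} holds at $t=0$ as well.
\end{proof}

\subsection{Smoothed feedback and shooting}

Solutions to \eqref{eq:MV} are not determined by their initial data, so we cannot shoot with \eqref{eq:MV} itself. We shoot instead with an equation whose feedback is smoothed in time, and then remove the smoothing. This way of constructing solutions to singular feedback problems is developed for diffusive noise in \cite{HPRRS}. Here we add a small initial displacement as the shooting parameter. For $\varepsilon>0$ and $\theta\ge0$, consider
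\begin{equation}\label{eq:delay}
\ell_t=\theta+\frac1\varepsilon\int_{(t-\varepsilon)_+}^t\Gamma[\ell]_s\dd s,\qquad t\ge0 .
\end{equation}
With the convention $\Gamma[\ell]_s=0$ for $s<0$, the right-hand side lies between $\theta+\Gamma[\ell]_{t-\varepsilon}$ and $\theta+\Gamma[\ell]_t$.

\begin{lemma}[The smoothed problem]\label{lem:delay}
Equation \eqref{eq:delay} has a unique solution $\ell^{\varepsilon,\theta}\in\M$. This solution is continuous in $t$, and $\theta\mapsto\ell^{\varepsilon,\theta}_T$ is continuous. Moreover, $\ell^{\varepsilon,0}\le\Lmin$. For each $\theta>0$, we have $\ell^{\varepsilon,\theta}_T>y_0$ for all small $\varepsilon$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:delay} maps $\M$ into the continuous elements of $\M$. Also, $|\Gamma[\ell]_s-\Gamma[\ell']_s|\le2\sup_{r\le s}|\ell_r-\ell'_r|$. Picard iteration and Gr\"onwall's lemma give existence, uniqueness and continuity in $\theta$. For $\theta=0$, the iterates started from $0$ stay below $\Lmin$, by induction.

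Let $\theta>0$, and take $\varepsilon$ such that $\ell^1_t-\ell^1_{(t-\varepsilon)_+}<\theta$ on $[0,T]$. The path $\ell^{\varepsilon,\theta}$ starts strictly above $\ell^1$. If the two met for the first time at some $t\le T$, then
\[
\ell^{\varepsilon,\theta}_t\ge\theta+\Gamma[\ell^1]_{t-\varepsilon}\ge\theta+\ell^1_{(t-\varepsilon)_+}>\ell^1_t,
\]
which is impossible. Hence $\ell^{\varepsilon,\theta}_T>\ell^1_T=y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V_0$ from \eqref{eq:density}, with $y_0$ small enough for all the statements above and for $\eta\le\eta_0$. Part (i) follows from \eqref{eq:minimal} and Proposition \ref{prop:nojumps}.

For (ii), fix $y\in[y_1,y_0)$. By Lemma \ref{lem:delay} and \eqref{eq:minimal}, for every $j\ge1$ there is an $\varepsilon_j\le1/j$ with
\[
\ell^{\varepsilon_j,0}_T\le y<\ell^{\varepsilon_j,1/j}_T .
\]
By the intermediate value theorem, there is a $\theta_j\in[0,1/j]$ such that $L^j:=\ell^{\varepsilon_j,\theta_j}$ satisfies $L^j_T=y$. The paths $L^j$ are non-decreasing and bounded by $\alpha+1$. By Helly's theorem, a subsequence converges to some $\Lambda\in\M$ at every continuity point $t>0$ of $\Lambda$. In particular, $\Lambda_{T-}\le y\le\Lambda_T$.

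Let $0<s<t$ be continuity points of $\Lambda$. For large $j$, we have $\Gamma[L^j]_s\le L^j_t\le\theta_j+\Gamma[L^j]_t$. Lemma \ref{lem:continuity} then gives $\Gamma[\Lambda]_s\le\Lambda_t\le\Gamma[\Lambda]_t$. By right-continuity, $\Gamma[\Lambda]=\Lambda$. Since $\Lambda_{T-}\le y<y_0$, Proposition \ref{prop:nojumps} shows that $\Lambda$ is continuous and physical. Thus $\Lambda_T=y$.

Finally, let $Z$ be a fractional Brownian motion, so that every $b>0$ is admissible. As $b\to\infty$, we have $a/(1+b)\to1/(1-H)$. If $n<H/(1-H)$, we can therefore arrange that $a>(n+1)(1+b)$. For $j\le n+1$, the $j$-th derivative of $D$ is $O(x^{a-j(1+b)})$ and so tends to zero at the origin. Hence $V_0\in C^n([0,\infty))$.
\end{proof}

\begin{remark}[Selection by smoothing]\label{rem:selection}
The same argument shows that every limit point of $\ell^{\varepsilon,0}$ as $\varepsilon\downarrow0$ is a solution. It lies below $\Lmin$, so it equals $\Lmin$. Vanishing smoothing alone therefore selects the minimal solution. We show next that the particle system does not.
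\end{remark}

\section{Failure of propagation of chaos}\label{sec:particles}

We now fix the density $V_0$ constructed above. For $\ell\in\M$, let
\[
\Gamma^N[\ell]_t:=\frac{\alpha}{N}\,\#\big\{i\le N\,:\,X^i_{0-}+Z^i_s-\ell_s\le0\text{ for some }s\le t\big\}.
\]
Like $\Gamma$, this operator preserves order and depends only on the past. As in \cite{CRS}, cascades in \eqref{eq:PS} are resolved minimally, so that $\Lambda^N$ is the smallest fixed point of $\Gamma^N$. It is obtained by applying $\Gamma^N$ to the zero path $N$ times. Indeed, by induction, the $j$-th and $(j+1)$-th iterates agree after truncation at $j\alpha/N$.

\begin{theorem}[Persistent randomness]\label{thm:particles}
Let $Z$ satisfy Assumption \ref{ass:noise}, and let $V_0,T,y_0,y_1$ be as constructed in the proof of Theorem \ref{thm:main}. There is a $c>0$ such that, for every $y\in(y_1,y_0)$,
\begin{equation}\label{eq:random}
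\liminf_{N\to\infty}\prob[\Lambda^N_T<y]\ge c
\qquad\text{and}\qquad
\liminf_{N\to\infty}\prob[\Lambda^N_T>y]\ge c .
\end{equation}
Consequently, no subsequence of $\Lambda^N_T$ converges in probability to a constant, and
\[
\liminf_{N\to\infty}\operatorname{Cov}\big(\mathbf 1_{\{\tau^1\le T\}},\mathbf 1_{\{\tau^2\le T\}}\big)>0 .
\]
\end{theorem}

This is an analogue of the random selection by vanishing noise in Peano's example \cite{BB}. Here the selection is made at the scale where the sampling error $\sqrt{x/N}$ is comparable to the deficit $x^a$, namely
\[
x_N:=N^{-1/(2a-1)},\qquad t_N:=x_N^{1/q}.
\]
We compare $\Lambda^N$ with deterministic paths, against which the particles are independent. Let $U_1,U_2,\dots$ be independent and uniform on $[0,\alpha]$, and put
\[
E_N(u):=\frac{\alpha}{N}\,\#\{i\le N\,:\,U_i\le u\},\qquad W_N(u):=E_N(u)-u .
\]
For deterministic $\ell\in\M$, the quantile representation of the hitting times gives
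\begin{equation}\label{eq:quantile}
\big(\Gamma^N[\ell]_t\big)_{t\ge0}\overset{d}{=}\big(E_N(\Gamma[\ell]_t)\big)_{t\ge0}.
\end{equation}
Call a continuous function $\psi:[0,\infty)\to\R$ \emph{admissible} if $\psi(0)<0$ and, for some $c'>0$, $\psi(\xi)=-c'\xi^a$ for all large $\xi$. By Lemma \ref{lem:empirical}, each of the two events
\[
\mathcal E^\pm_N(\psi):=\big\{\pm W_N(u)>x_N^a\,\psi(u/x_N)\text{ for all }u\in[0,\alpha]\big\}
\]
then has probability bounded away from zero for large $N$.

\begin{proof}[Proof of Theorem \ref{thm:particles}]
Throughout, $N$ is large. We will repeatedly use the bound $|D(x)|\le Cx_+^a$ and the monotonicity of $E_N$.

\step{Step 1: A late front.} Let $\ell^+_t:=\ell^2_{t+t_N}$. For $t\in[0,T]$, the position $z:=\ell^+_t$ lies in $[\xi_1x_N,y_0]$, for some constant $\xi_1>0$. Moreover, $t\le Cz^{1/q}$, and $\ell^+$ has speed at least $cz^{-ap}$ on $[0,t]$. By \eqref{eq:reverse} and Lemma \ref{lem:line}, every $L^j$-norm of $S^t_t[\ell^+]$ is $O(z^a)$. So \eqref{eq:balance} gives
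\[
\Gamma[\ell^+]_t\le z+C_1z^a .
\]
Fix $K>\xi_1$ so large that $t_N\le\delta\sigma_2(z)$ whenever $z\ge Kx_N$. For such $z$, Proposition \ref{prop:barriers} with $h=t$ gives the better bound
\[
\Gamma[\ell^+]_t\le z-c_0z^a .
\]
Choose an admissible $\psi$ with
\[
\psi(\xi)\ge C_1\xi^a\ \text{ on }[\xi_1,2K],\qquad \psi(\xi)\ge-c_0\xi^a\ \text{ on }[K/2,\infty).
\]
Consider the event $\mathcal E^-_N(\psi)$. If $z\le Kx_N$, then $u:=z+C_1z^a$ lies in $[z,2z]$, and $E_N(u)\le u-C_1u^a\le z$. If $z\ge Kx_N$, then $u:=z-c_0z^a$ lies in $[z/2,z]$ by \eqref{eq:small}, and $E_N(u)\le u+c_0u^a\le z$. Hence $E_N(\Gamma[\ell^+]_t)\le\ell^+_t$ on $[0,T]$.

By \eqref{eq:quantile}, it follows that $\Gamma^N[\ell^+]\le\ell^+$ on $[0,T]$ with probability bounded away from zero. On this event, all iterates of $\Gamma^N$ started from zero stay below $\ell^+$ on $[0,T]$. So $\Lambda^N_T\le\ell^+_T$. Since $\ell^+_T\to y_1$, this proves the first bound in \eqref{eq:random}.

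\step{Step 2: An early front.} Let $\ell^-=0$ on $[0,t_N]$, and let $\ell^-$ afterwards be the inverse of
\[
z\longmapsto\sigma_1(z)+t_N+t_N\min(z/x_N,1).
\]
The last term slows the path down near the origin, which creates a margin against the sampling error there. Let $t\in[t_N,T]$ and $z:=\ell^-_t\le y_0$. We bound $\Gamma[\ell^-]_t$ from below in three ranges.

Suppose first that $z\le x_N$. Then $t\le Ct_N$, and $\ell^-$ has speed at most $v:=x_N/t_N=x_N^{-ap}$ on $[0,t]$. We apply \eqref{eq:window} to the line of slope $v$ through $(t,z)$, with $h=t_N$. Note that $t_Nv^{1/(1-H)}\to\infty$. By Lemma \ref{lem:line}, the corresponding supremum $S$ has mean $(c_*+o(1))x_N^a$, and $\E[S^a]=O(x_N^{a^2})$. Also $\E|Z_t|^a=O(x_N^{a(1+b)})$. Therefore
\[
\Gamma[\ell^-]_t\ge z+\E[S]-C\,\E\big[(z+|Z_t|+S)^a\big]\ge z+\tfrac12c_*x_N^a-C_2z^a .
\]

If $z\ge x_N$, then $t\le Cz^{1/q}$. After increasing $C_2$, \eqref{eq:window} with $h=0$ gives $\Gamma[\ell^-]_t\ge z-C_2z^a$.

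Finally, fix $K>1$ so large that $2t_N\le\delta\sigma_1(z)$ and $\sigma_1(z)\ge2\sigma_1(x_N)$ whenever $z\ge Kx_N$. For such $z$ we have $t=\sigma_1(z)+2t_N$, and $h:=\delta t/2\le\sigma_1(z)/2$. So $\ell^-$ is a time shift of $\ell^1$ on $[t-h,t]$, and Proposition \ref{prop:barriers} applies.

Choose $\xi_0\in(0,1)$ with $C_2\xi_0^a\le c_*/4$. We have shown that $\Gamma[\ell^-]_t\ge u(z)$, where
\[
u(z):=
\begin{cases}
z+\frac14c_*x_N^a, & 0\le z\le\xi_0x_N,\\
z-C_2z^a, & \xi_0x_N<z<Kx_N,\\
z+c_0z^a, & Kx_N\le z\le y_0 .
\end{cases}
\]
In these three ranges, $u(z)$ lies in $[0,2\xi_0x_N]$, in $[z/2,z]$ and in $[z,2z]$, respectively. Choose an admissible $\psi$ with
\begin{gather*}
\psi\ge-\tfrac14c_*\ \text{ on }[0,2\xi_0],\qquad
\psi(\xi)\ge C_2(2\xi)^a\ \text{ on }[\xi_0/2,K],\\
\psi(\xi)\ge-c_0(\xi/2)^a\ \text{ on }[K,\infty).
\end{gather*}
On $\mathcal E^+_N(\psi)$, we then have $E_N(u(z))>z$ in each range. By \eqref{eq:quantile}, $\Gamma^N[\ell^-]>\ell^-$ on $[t_N,T]$ with probability bounded away from zero.

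On this event, let $t:=\sup\{s\le T:\Lambda^N\ge\ell^-\text{ on }[0,s]\}$, so that $t\ge t_N$. As $\ell^-$ is continuous and $\Lambda^N$ is non-decreasing, $\Lambda^N\ge\ell^-$ on $[0,t]$. Hence $\Lambda^N_t\ge\Gamma^N[\ell^-]_t>\ell^-_t$, which forces $t=T$. Since $\ell^-_T\to y_0$, this proves the second bound in \eqref{eq:random}.

\step{Step 3: Conclusion.} Applying \eqref{eq:random} at two different levels shows that $\operatorname{Var}(\Lambda^N_T)$ is bounded away from zero for large $N$. As $\Lambda^N_T$ is bounded, this rules out convergence to a constant along any subsequence. By exchangeability,
\[
\operatorname{Var}(\Lambda^N_T/\alpha)=\operatorname{Cov}\big(\mathbf 1_{\{\tau^1\le T\}},\mathbf 1_{\{\tau^2\le T\}}\big)+O(1/N),
\]
which gives the last claim.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}[Supremum against a line]\label{lem:line}
For $v>0$ and $h\in(0,\infty]$,
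\[
\sup_{u\le h}\,(Z_u-vu)\overset{d}{=}v^{-1/p}\sup_{u\le hv^{1/(1-H)}}(Z_u-u).
\]
The variable $\Sigma:=\sup_{u\ge0}(Z_u-u)$ has moments of all orders and $\E[\Sigma]>0$. For every $v>0$, $Z_u-vu\to-\infty$ almost surely as $u\to\infty$.
\end{lemma}

\begin{proof}
The identity is self-similarity with the time factor $v^{-1/(1-H)}$. Let $Z^*_t:=\sup_{u\le t}Z_u$. For $x\ge1$ and every $n\ge1$, Markov's inequality gives
\begin{align*}
\prob[\Sigma>x]&\le\prob[Z^*_1>x]+\sum_{j\ge0}\prob\big[Z^*_{2^{j+1}}>x+2^j\big]\\
&\le C_n\sum_{j\ge0}\frac{2^{jHn}}{(x+2^j)^n}\le C_n'\,x^{-(1-H)n}.
\end{align*}
So all moments are finite. As $Z_1$ is centred and has a density, $\prob[Z_u>u]=\prob[Z_1>u^{1-H}]>0$ for small $u$. Hence $\E[\Sigma]>0$. The last claim holds because $\sup_u(Z_u-vu/2)$ is almost surely finite.
\end{proof}

The next lemma is a version of the continuity of $\Gamma$ proved for continuous noises in \cite{CRS,CRR}. As $F$ is continuous, no crossing property is needed.

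\begin{lemma}[Continuity of $\Gamma$]\label{lem:continuity}
Let $L^j,\Lambda\in\M$, and suppose that $L^j_t\to\Lambda_t$ at every continuity point $t>0$ of $\Lambda$. Then $\Gamma[L^j]_t\to\Gamma[\Lambda]_t$ at every such point.
\end{lemma}

\begin{proof}
As $F$ is bounded and continuous, it suffices to show that $M_t[L^j]\to M_t[\Lambda]$ almost surely. For each continuity point $s\in(0,t]$ of $\Lambda$, we have $\liminf_jM_t[L^j]\ge\Lambda_s-Z_s$. By right-continuity, the supremum of the right-hand side over these $s$ is $M_t[\Lambda]$.

For the converse, pass to a subsequence along which $M_t[L^j]$ tends to its upper limit and along which there are near-maximisers $s_j\to s\in[0,t]$. By monotonicity, $\limsup_jL^j_{s_j}\le\Lambda_s$. With $Z_{0-}:=0$, this gives
\[
\limsup_jM_t[L^j]\le\Lambda_s-\min(Z_s,Z_{s-}).
\]
Almost surely, $Z$ is continuous at each of the countably many jump times of $\Lambda$. Then $\Lambda_s-Z_{s-}$ equals either $\Lambda_s-Z_s$ or, with $s>0$, $\Lambda_{s-}-Z_{s-}$. Both are at most $M_t[\Lambda]$.
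\end{proof}

\begin{lemma}[Fluctuations at the critical scale]\label{lem:empirical}
If $\psi$ is admissible, then $\liminf_N\prob[\mathcal E^\pm_N(\psi)]>0$ for both signs.
\end{lemma}

\begin{proof}
The process $\widetilde W_N(u):=W_N(u)/(1-u/\alpha)$ is a martingale on $[0,\alpha)$, with variance $\alpha u/(N(1-u/\alpha))$. Note that $x_N/N=x_N^{2a}$ and $Nx_N\to\infty$. On bounded intervals, the jumps of $\xi\mapsto x_N^{-a}\widetilde W_N(x_N\xi)$ are $O(x_N^{a-1})$. Its quadratic variation converges in probability to $\alpha\xi$, by the law of large numbers for binomial variables.

Martingales whose jumps vanish uniformly, and whose quadratic variations converge in probability to $\alpha\xi$, converge in law to a Brownian motion $W$ with variance $\alpha\xi$ \cite[Theorem 7.1.4]{EK}. Hence $x_N^{-a}W_N(x_N\,\cdot)$ converges in law to $W$, locally uniformly.

Let $P_\psi:=\prob[W(\xi)>\psi(\xi)\text{ for all }\xi\ge0]$. This is positive. Indeed, as $\psi(0)<0$, the support theorem shows that $W$ has positive probability of staying above $\psi$ on any given bounded interval and ending above $1$. For large $\xi$ we have $\psi(\xi)\le-\xi$, and a Brownian motion started above $1$ stays above this line with positive probability. By the Portmanteau theorem and the symmetry of $W$, for every $Q$,
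\[
\liminf_N\prob\big[\pm W_N(u)>x_N^a\psi(u/x_N)\text{ for all }u\le Qx_N\big]\ge P_\psi .
\]

For large $Q$ and $u\ge Qx_N$, we have $x_N^a\psi(u/x_N)=-c'u^a$. Doob's inequality gives
\[
\prob\Big[\sup_{u\le r}|W_N(u)|\ge c'(r/2)^a\Big]\le\frac{Cr^{1-2a}}{N}\qquad\text{for }r\le\alpha/2 .
\]
We sum this over the values $r=2^jQx_N\le\alpha/2$ with $j\ge1$. On $[\alpha/4,\alpha]$, we use the Glivenko--Cantelli theorem. The result is
\[
\limsup_N\prob\big[|W_N(u)|\ge c'u^a\text{ for some }u\in[Qx_N,\alpha]\big]\le CQ^{1-2a}.
\]
Letting $Q\to\infty$, we conclude that $\liminf_N\prob[\mathcal E^\pm_N(\psi)]\ge P_\psi$.
\end{proof}

\end{document}
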